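\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ML}{\mathcal L}
\newcommand{\Risk}{\mathcal R_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Imm}{\operatorname{Im}}

\title{On minimax estimation of maximal leakage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimation of the maximal leakage of an unknown channel with $K$ inputs and $S$ outputs from $n$ independent observations. We determine the minimax error up to absolute constants, for all $K$, $S$ and $n$ for which it is at most one, and we construct estimators that attain it. This resolves the gap between the sample complexity bounds of Issa, Wagner and Kamath. The rate has an elbow at $K=(\log S)^{2+o(1)}$. The same rate holds for the conditional min-entropy.
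\end{abstract}

\section{Introduction}

Optimal rates of estimation on large alphabets are now known for many information measures, including the Shannon entropy \cite{VV,JVHW,WY}, the $L_1$ distance \cite{VV,JHW} and the min-entropy \cite{AK,Wang}. The first two are sums of functions of one or two probabilities, and the third is determined by a single maximum. This paper deals with maximal leakage, which is determined by a sum of many high-dimensional maxima.

We observe $n$ independent copies of a pair $(X,Y)$ with values in $\{1,\dots,K\}\times\{1,\dots,S\}$, where $K,S\ge2$. With $W(y|x)=\PP(Y=y\mid X=x)$, the maximal leakage is
$$
\ML=\log\sum_{y=1}^S\ \max_{x:\,\PP(X=x)>0}W(y|x).
$$
It is the logarithm of the largest factor by which observing $Y$ increases the probability of guessing a randomized function of $X$ \cite{IWK}. It cannot be estimated without a lower bound on the positive input probabilities. As in \cite{IWK}, we therefore fix $0<p\le1/K$ and consider the class $\mathcal P$ of laws such that $\PP(X=x)\in\{0\}\cup[p,1]$ for all $x$. The minimax error over possibly randomized estimators is
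$$
\Risk=\inf\Big\{\eps>0:\ \sup_{\mathcal P}\PP\big(|\hat\ML-\ML|>\eps\big)\le\tfrac14\text{ for some estimator }\hat\ML\Big\},
$$
and the sample complexity is $n^*(\eps)=\min\{n:\Risk\le\eps\}$.

Set $\la=np/S$, $\La=\log K$, $D=\log S$, and $\ka=\ka(\la)=\ka_1+\ka_2+\ka_3$, where
$$
\ka_1=\la^{1/4}\La^{3/4},\qquad \ka_2=\frac{\La}{\log(e+\La/\la)},\qquad \ka_3=\log\log(eK).
$$
We write $a\asymp b$ when $a/b$ lies between two positive absolute constants. We prove that, for all $n,K,S,p$,
\begin{equation}\label{rate}
\Risk\wedge1\asymp\phi\wedge1,\qquad\text{where}\quad
\phi=\frac1{\ka^2}\log^2\bigg(1+\ka\Big(\frac{\sqrt K}{\la\log S}\Big)^{1/4}\bigg).
\end{equation}
The result takes a simpler form on each side of the elbow $K=\log^2S$. For $0<\gamma<1$ and $\eps\le\eps_0(\gamma)$, with constants now depending on $\gamma$,
\begin{equation}\label{complexity}
n^*(\eps)\asymp
\begin{cases}
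\dfrac{S\log K}{p\,\eps^2},&\text{if }K\ge(\log S)^{2+\gamma},\\[3mm]
\dfrac{S\sqrt K}{p\,\eps^2\log S}\,(\log eK)^{-\Theta(\sqrt\eps)},&\text{if }K\le(\log S)^{2-\gamma}.
\end{cases}
\end{equation}
Here $\Theta(\sqrt\eps)$ denotes a quantity between two positive multiples of $\sqrt\eps$.

The problem is due to Issa, Wagner and Kamath \cite{IWK}. For fixed accuracy, they showed that $O(S\log K/p)$ observations suffice and that $\Omega(S/(p\log S))$ are necessary. If $K=2$, then $e^{\ML}-1$ is a total variation distance, and the results of \cite{VV,JHW} show that the lower bound has the right order. To our knowledge, the gap of order $\log K\log S$ has remained open for general $K$. By \eqref{complexity}, the upper bound is the right one above the elbow. Below the elbow, neither bound is sharp as $K\to\infty$.

Our estimator follows the principle of \cite{LNS,CL}: approximate the functional by a function that can be estimated without bias. We combine such approximations on geometrically increasing scales, a device that gives sharp logarithmic factors for sums of univariate functions in \cite{CCT}. The main difficulty here is the dimension of the maximum. The factor $\sqrt K$ is the approximate degree of the OR function \cite{NS}, and our approximating polynomial is an algebraic form of the search procedure of \cite{HMW}. The term $\ka_3$ comes from a doubly exponential sequence of scales, similar to those used for $k$-distinctness in \cite{Belovs,Sherstov}. The lower bound is related to the composition of dual polynomials (see \cite{BKT}). To avoid logarithmic losses, we replace the usual pair of inner priors by a trigonometric curve of priors.

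Section~\ref{sec:upper} defines the estimators and states the upper bounds, and Section~\ref{sec:lower} states the lower bounds. The remaining sections contain the proofs. We denote by $c,C$ positive absolute constants that may change from line to line.

\section{Estimators and upper bounds for their errors}\label{sec:upper}

For every $x$ present in the sample, draw an independent $\Poi(np/4)$ variable and keep that many observations with $X=x$, if they are available. Let $N_{xy}$ be the resulting counts. By the Chernoff bound, outside an event of probability at most $2Ke^{-cnp}$ they coincide with independent variables
\begin{equation}\label{poisson}
N_{xy}\sim\Poi(\mu_{xy}),\qquad\text{where}\quad F:=\sum_{y}\max_x\mu_{xy}\ge\la S/4 .
\end{equation}
Here $\mu_{xy}=npW(y|x)/4$ if $\PP(X=x)>0$, and $\mu_{xy}=0$ otherwise. We estimate $F$ in the general model \eqref{poisson}. An estimator $\hat F$ then gives $\hat\ML=\log\max\{1,4\hat F/(np)\}$. We distinguish two zones, in which $D_0$ is a large absolute constant.

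\subsection{Small output alphabet: $D<D_0\vee K^{1/4}$}

In this zone we use the plug-in estimator $\tilde F=\sum_y\max_xN_{xy}$. Its guarantee is essentially that of \cite{IWK}.

\begin{theorem}\label{th1}
In model \eqref{poisson}, $\E|\tilde F-F|\le C\big(\sqrt{\La/\la}+\La/\la\big)F$.
\end{theorem}

\subsection{Large output alphabet: $D\ge D_0\vee K^{1/4}$}

We first transform the counts into Gaussian observations. Fix $y$. Add an independent $\Poi(\la/2)$ variable to $N_{xy}$ and call the sum $N'$. Draw a chi-square variable with $1+2N'$ degrees of freedom, and let $Z_x$ be its square root with a random sign. By the Poisson representation of the noncentral chi-square law, the law of $Z=(Z_1,\dots,Z_K)$ is a mixture of laws $\mathcal N(\theta,I_K)$ with $\theta_x^2=2\mu_{xy}+\la$. So it is enough to estimate $M^2$ from $Z\sim\mathcal N(\theta,I_K)$, where $M=\|\theta\|_\infty\ge\sqrt\la$.

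A \emph{$\tau$-clone} is a vector with law $\mathcal N(\sqrt\tau\,\theta,I_K)$. If $\sum\tau_i\le1$, independent $\tau_i$-clones can be generated from $Z$ by adding Gaussian noise (see \cite{Nem}). Our building block is a statistic that has the expectation of a test but may take values outside $[0,1]$.

\begin{proposition}\label{test}
For any $\la>0$ and $0<\eta\le1$ there is a randomized statistic $U=U_{\la,\eta}(Z)$ such that $\E U\in[0,1]$ for all $\theta\in\RR^K$,
$$
\E U\ge\tfrac23\ \text{ if }\|\theta\|_\infty\le\sqrt\la,\qquad
\E U\le\tfrac13\ \text{ if }\|\theta\|_\infty\ge(1+\eta)\sqrt\la,
$$
and $\log|U|\le C\sqrt K\,e^{-c\ka(\la)\sqrt\eta}/(\la\eta^2)$.
\end{proposition}

The statistic is constructed in Section~\ref{sec:test}. We use it to imitate a bisection search for $\log M$. Let $\eps=A\phi$, where $A$ is a large absolute constant. For $i\ge0$ define
$$
g_i=(3/2)^i\eps,\qquad\eta_i=g_i\wedge1,\qquad\tau_i=\frac1{4r_i(1+i)^2},\qquad\la_i=\tau_i\la e^{2g_i},
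$$
where $r_i$ is the least odd integer above $18(1+i+6g_i)$. Let $I$ be the first index with $3g_I\ge\log(1+2D/\sqrt\la)$. Generate a $\frac12$-clone $Z^0$ and, for every $i\le I$, a further $r_i$ independent $\tau_i$-clones. Put $\hat M=\sqrt\la\vee\sqrt2\|Z^0\|_\infty$.

The search starts from $\alpha=\log(\sqrt\la\vee(\hat M-D))$ and runs through the stages $i=I,\dots,0$. At stage $i$ it receives $r_i$ binary answers, and it increases $\alpha$ by $g_i$ if most of them are $0$. For the sequence of answers $b$, it returns $M_b=e^\alpha\wedge(\hat M+D)$.

Each question of stage $i$ has its own $\tau_i$-clone. We reduce it to a $\tau$-clone with $\tau=\la_ie^{-2(\alpha+g_i)}\le\tau_i$, where $\alpha$ is the current value, and compute $U=U_{\la_i,\eta_i}$ from it. The answers $1$ and $0$ receive the weights $U$ and $1-U$. Let $w_b$ be the product of the weights along $b$, so that $\sum_bw_b=1$. Doing this for every $y$, we set
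\begin{equation}\label{est}
\hat T_y=\sum_bw_bM_b^2,\qquad\hat F=\frac12\sum_{y=1}^S(\hat T_y-\la).
\end{equation}

\begin{theorem}\label{th2}
There are absolute constants $A,D_0,C$ such that, if $D\ge D_0\vee K^{1/4}$ and $A\phi\le1$, the estimator \eqref{est} satisfies $\E|\hat F-F|\le C\phi F$ in model \eqref{poisson}.
\end{theorem}

\section{Lower bounds}\label{sec:lower}

The next two theorems hold even if the input law is known and satisfies $\PP(X=x)=p$ for $x=2,\dots,K$.

\begin{theorem}\label{th3}
There are absolute constants $A_0,c>0$ such that $\Risk\ge c(\phi\wedge1)$ whenever $S\ge K^{A_0}$.
\end{theorem}

\begin{theorem}\label{th4}
If $S<K^{A_0}$, then $\Risk\ge c(\sqrt{\La/\la}\wedge1)$.
\end{theorem}

Together with the upper bounds, they give the announced rates.

\begin{corollary}\label{cor1}
Relations \eqref{rate} and \eqref{complexity} hold.
\end{corollary}

\begin{corollary}\label{cor2}
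For the conditional min-entropy $H_\infty(X|Y)=-\log\sum_y\max_x\PP(X=x,Y=y)$, the minimax error over all joint laws satisfies \eqref{rate} with $\la=n/(KS)$.
\end{corollary}

\section{Proofs of the upper bounds}

A bounded function $f:\RR\to\RR$ \emph{has type $R$} if it extends to an entire function with $|f(z)|\le\|f\|_\infty e^{R|\Imm z|}$. By the Phragm\'en--Lindel\"of principle, these are exactly the bounded functions of exponential type at most $R$. They form a vector space, and types add under multiplication.

\subsection{Proof of Theorem~\ref{th1}}

Bernstein's inequality gives $\E\max_x|N_{xy}-\mu_{xy}|\le C(\sqrt{\La\max_x\mu_{xy}}+\La)$. By the Cauchy--Schwarz inequality, the sum over $y$ is at most $C(\sqrt{\La SF}+\La S)$. It remains to use $S\le4F/\la$.

\subsection{Proof of Theorem~\ref{th2}}

Since $K\le D^4$, Lemma~\ref{elem}(iii) below gives
\begin{equation}\label{poly}
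M^2\ge\la\ge\la\eps^2\ge D^{-C}.
\end{equation}

$1^\circ$. \emph{Size of the weights.} By \eqref{poly}, $D/\sqrt\la\le\eps D^C$. Thus $I$ and $g_I$ are at most $C\log D$, and there are at most $C\log^2D$ questions. The inequalities $e^{2g}(g\wedge1)^2\ge cg^2(1+g)^2$ and $r_i\le C(1+i)(1+g_i)$ yield
$$
\la_i\eta_i^2/r_i\ge c\la g_i^2(1+i)^{-4}\ge c\,2^i\la\eps^2 .
$$
Hence, by Lemma~\ref{elem}(ii),
$$
\ka(\la_i)\sqrt{\eta_i}\ge c\ka\min\big\{\sqrt{\eta_i},(\la_i\eta_i^2/\la)^{1/4}\big\}\ge c\ka\sqrt\eps .
$$
Proposition~\ref{test} and Lemma~\ref{elem}(i) now show that, for $A$ and then $D_0$ large enough,
\begin{equation}\label{weights}
\log\sum_b|w_b|\le C\log^2D+\frac{C\sqrt Ke^{-c\ka\sqrt{A\phi}}}{\la A^2\phi^2}\le C\log^2D+\frac{CD}{A^2}\le\frac D4 .
\end{equation}

$2^\circ$. \emph{Bias.} We have $|\hat M-M|\le\sqrt2\|\xi\|_\infty$ with $\xi\sim\mathcal N(0,I_K)$. So, for all $b$,
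\begin{equation}\label{range}
|M_b^2-M^2|\le\zeta(2M+\zeta),\qquad\text{where }\zeta=D+\sqrt2\|\xi\|_\infty .
\end{equation}
The clones are independent and $\E U\in[0,1]$. Therefore $\E(w_b\mid Z^0)$ is the probability of $b$ in a genuine random search, in which each answer equals $1$ with probability $\E U$. The event $|\hat M-M|>D$ has probability at most $2Ke^{-D^2/4}$. By \eqref{poly} and \eqref{range}, it contributes at most $\eps M^2$ to the bias.

Outside this event, $\log M\in[\alpha,\alpha+3g_I]$ at the start. Suppose that $\log M\in[\alpha,\alpha+3g_i]$ before stage $i$. The stage keeps $[\alpha,\alpha+2g_i]$ or $[\alpha+g_i,\alpha+3g_i]$, an interval of length $2g_i=3g_{i-1}$. By Proposition~\ref{test} and Hoeffding's inequality, it loses $\log M$ with probability at most $e^{-r_i/18}\le2^{-i}e^{-6g_i}$. Even then, $|\log(M_b/M)|\le3g_i$. If $\log M$ is never lost, then $|\log(M_b/M)|\le2\eps$. Consequently,
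$$
|\E\hat T_y-M^2|\le M^2\Big(C\eps+\sum_{i\ge0}2^{-i}e^{-6g_i}(e^{6g_i}-1)\Big)\le C\eps M^2 .
$$

$3^\circ$. \emph{Variance.} Since $\sum_bw_b=1$, the bounds \eqref{poly}--\eqref{range} give $\E(\hat T_y-M^2)^2\le\sqrt S\,D^CM^2$. The $\hat T_y$ are independent, and the sum of $M^2$ over $y$ is $2F+\la S\le6F$. Thus $\hat F$ has bias at most $C\eps F$ and variance at most $\sqrt S\,D^CF$. As $\eps^2F\ge\eps^2\la S/4\ge SD^{-C}$, the variance is at most $\eps^2F^2$. The theorem follows.

\subsection{Proof of Proposition~\ref{test}}\label{sec:test}

Put $t=\sqrt\la$ and $\delta=\eta t/2$. We call $\|\theta\|_\infty\le t$ the null and $\|\theta\|_\infty\ge t+2\delta$ the alternative. If $\delta\ge3\sqrt\La$, the indicator of $\{\|Z\|_\infty\le t+\delta\}$ has the required properties. So assume that $\delta<3\sqrt\La$, which implies $\ka\sqrt\eta\le C\La$.

It suffices to find a statistic whose mean always lies in $[-0.01,1.01]$, is at least $0.9$ under the null, and is at most $0.1$ under the alternative. We then add $0.01$ and divide by $1.02$. We write $\bar f=K^{-1}\sum_xf(\theta_x)$, and $K_0$ is a large absolute constant.

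\medskip
$1^\circ$. \emph{A Chebyshev filter.} For $K\ge K_0$ we construct a function $0\le h\le K^{1/10}$ such that
\begin{equation}\label{filter}
h(z)\le2\ \text{ for }|z|\le t,\qquad h(z)\ge H:=\tfrac14e^{c\ka\sqrt\eta}\ \text{ for }|z|\ge t+\delta .
\end{equation}
The Chebyshev polynomials satisfy $|T_\ell|\le1$ on $[0,1]$, $T_\ell(1+x)\ge\frac12e^{\ell\sqrt x}$ for $0\le x\le1$, and $T_\ell(y)\le(2y)^\ell$ for $y\ge1$.

Let $\Phi$ be the distribution function of the density $(1-\cos z)/(\pi z^2)$. It has type $1$. Let also $g(z)=1-(\sin z/z)^2$, and for $0<b\le1$ let $y_b(z)=g(bz/t)/g(b)$, which has type $2b/t$. The function $g$ increases on $[0,\pi]$, exceeds $g(3/2)$ beyond $\pi$, and satisfies $zg'(z)\ge cg(z)$ on $[0,3/2]$. Moreover, $(z^2\wedge1)/4\le g(z)\le(z^2/3)\wedge1$. It follows that $y_b\le1$ on $[-t,t]$, that $y_b(z)\ge1+c\eta$ for $|z|\ge t+\delta$, and that
\begin{equation}\label{yb}
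0\le y_b\le4b^{-2},\qquad y_b\le6y_{b'}\quad\text{if }b'\le b .
\end{equation}
There are three cases.
\begin{itemize}
\item[(a)] If $\la\ge\La$, take $\ell=\lfloor c\La\rfloor$ and $h(z)=\sum_\pm T_\ell^2\big(2\Phi((\pm z-t)/\sqrt\La)\big)$.
\item[(b)] If $\la<\La$ and $\ka_2\ge\ka_3$, take $\ell=\lfloor c\ka_2\rfloor$, $b=\sqrt{\la/\La}$ and $h=T_\ell^2(y_b)$.
\item[(c)] Otherwise take $\ell=\lfloor\ka_3/20\rfloor$, $k=2\ell$, $Q=16^k$ and $\Gamma=Q^{k+2}$. Set $b_l=\Gamma^{-2^{k-l}}$ for $1\le l\le k$, and $h=T_\ell^2(y_{b_k})$.
\end{itemize}
In case (a), $2\Phi(\delta/\sqrt\La)\ge1+c\delta/\sqrt\La$ and $\ell(\delta/\sqrt\La)^{1/2}\asymp\ka\sqrt\eta$. In cases (b) and (c), $\ell\asymp\ka$ by Lemma~\ref{elem}(ii). This proves \eqref{filter}.

In cases (a) and (b), $h$ has type $4\ell/\sqrt\La$, and it is bounded by $2\cdot16^\ell$ and $(8\La/\la)^{2\ell}$ respectively. If the constant in the definition of $\ell$ is small, Lemma~\ref{unbiased} therefore gives unbiased estimators of the $h(\theta_x)$, computed from a $\frac12$-clone and bounded by $K^{1/10}$. Let $\hat h$ be their average. In case (c), the inequalities $\ka_2<\ka_3$ and $k\le\frac1{10}\log(1+\La)$ imply
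\begin{equation}\label{casec}
\la\le\exp(-\La^{1/2}),\qquad b_1^{-2}\le\exp(\La^{1/4}).
\end{equation}
In all three cases $h\le K^{1/10}$.

\medskip
$2^\circ$. \emph{The search polynomial.} Put $\rho=1\wedge(1000/H)$ if $K\ge K_0$, and $\rho=1$ otherwise. Then $K^{-1/10}\le\rho\le Ce^{-c\ka\sqrt\eta}$. Let $J$ be the least integer with $9^J\ge100\rho K$, and let $\alpha_j=\rho2^{-j}/1000$.

For $0\le j\le J$ there is a function $q_j:\RR\to[0,1]$ of type $C\log(1/\alpha_j)/\delta$ such that $q_j(z)\le\alpha_j$ for $|z|\le t+\delta$ and $q_j(z)\ge1-\alpha_j$ for $|z|\ge t+2\delta$. To obtain it, convolve the indicator of $\{|z|\ge t+3\delta/2\}$ with the density $\Phi'$ rescaled to type $C/\delta$. This gives errors at most $1/3$. Then compose with the polynomial $u\mapsto\PP(\mathrm{Bin}(r,u)>r/2)$, with $r$ of order $\log(1/\alpha_j)$.

Introduce independent Bernoulli variables $B_{xj}$ with means $q_j(\theta_x)$, and set
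$$
u_j=\frac{9^j}{\rho K}\sum_{x=1}^KB_{x0}B_{x1}\cdots B_{xj},\qquad j=0,\dots,J .
$$
Let $P=P_J(u)$ be the polynomial of Lemma~\ref{amplify}. Since $u_{j+1}\le9u_j$, the sequence $u$ is admissible in the sense of that lemma as soon as $u_0\le1$. Moreover,
\begin{equation}\label{nullalt}
\sum_j\E u_j\le\tfrac1{900}\ \text{ under the null},\qquad\PP(u_J\ge100)\ge0.99\ \text{ under the alternative}.
\end{equation}

The $B_{xj}$ are not observed, but $\E P$ can be estimated without bias. Expand $P$ in the $B_{xj}$ and reduce all positive exponents to one. Then replace $B_{xj}$ by the estimator of $q_j(\theta_x)$ from Lemma~\ref{unbiased}, using a separate clone with $\tau=\frac14(1+j)^{-2}$ for each $j$. These estimators are independent, so the resulting statistic $\hat P$ has mean $\E P$.

For a polynomial in the Bernoulli variables, let $\|\cdot\|$ be its value when every coefficient is replaced by its modulus, and every variable by the bound $2e^{R^2/(2\tau)}\ge1$ on its estimator. This norm is submultiplicative, $|\hat P|\le\|P\|$, and
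$$
\log(1+2\|u_j\|)\le C(1+j)^5\log^2(e/\rho)(1+\delta^{-2}).
$$
Since $\ka\sqrt\eta\ge\ka_1\sqrt\eta\ge c\sqrt\delta$, we have $1+\delta^2\le C\rho^{-1/8}$. Lemma~\ref{amplify} yields
\begin{equation}\label{cost}
\log\|P\|\le C3^J\log^2(e/\rho)(1+\delta^{-2})\le C\sqrt K\rho^{1/4}\delta^{-2},
\end{equation}
which is the bound required in the proposition. The same computation with all variables replaced by $1$ gives $|P|\le e^{C\sqrt K}$.

If $\rho=1$, then $u_0\le1$, and \eqref{nullalt} and Lemma~\ref{amplify} finish the proof. From now on $\rho<1$. By \eqref{filter}, $q_0\le\alpha_0+h/H=\rho(1+h)/1000$. Call an event \emph{negligible} if its probability is at most $C\exp(-cK^{4/5})$. By Hoeffding's inequality, outside a negligible event,
\begin{equation}\label{u0}
u_0\le(2+\bar h)/1000 .
\end{equation}

\medskip
$3^\circ$. \emph{Cases (a) and (b).} We use the statistic $\hat P\,\mathbf 1\{\hat h\le3\}$, whose mean is $\E P\cdot\PP(\hat h\le3)$. The event $|\hat h-\bar h|>1$ is negligible, again by Hoeffding's inequality. If $\bar h>4$, the event $\hat h\le3$ is therefore negligible. If $\bar h\le4$, then $u$ is admissible outside a negligible event, by \eqref{u0}. Under the null, $\bar h\le2$ and the event $\hat h>3$ is negligible. As $|P|\le e^{C\sqrt K}$, negligible events change the mean by less than $0.01$. The conclusion follows from \eqref{nullalt} and Lemma~\ref{amplify}.

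\medskip
$4^\circ$. \emph{Case (c).} Here we control $\bar h$ by adding terms at the start of the sequence $u$. Put
$$
f_0=1,\qquad f_l=\frac{(1+y_{b_l})^l}{1000\,k2^k}\quad(1\le l\le k),\qquad f_{k+1}=\frac{2+h}{1000},\qquad b_{k+1}=1 .
$$
By \eqref{yb} and the inequality $h\le2^k(1+y_{b_k})^k$, we have $f_l\le Qb_l^{-2}f_{l-1}$ for $1\le l\le k+1$. On $[-t,t]$ we have $\sum_{l\ge1}f_l\le0.005$. By \eqref{casec}, all the $f_l$ take values in $[K^{-1/100},K^{1/100}]$.

Take further independent Bernoulli variables $B'_{xl}$ with means $f_l(\theta_x)/\|f_l\|_\infty$. Set $v_l=\|f_l\|_\infty K^{-1}\sum_xB'_{xl}$ and $v_0=1$. Outside a negligible event, \eqref{u0} holds and $\bar f_l/2\le v_l\le2\bar f_l$ for all $l$. In that case
$$
v_l\le4Qb_l^{-2}v_{l-1}\quad(1\le l\le k+1),\qquad u_0\le2v_{k+1}.
$$
Let $d_l$ be the least integer with $9^{d_l}\ge4Qb_l^{-2}$. In front of $u_0,\dots,u_J$ place the blocks
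$$
(9^{-d_l}v_l,\ \dots,\ 9^{-1}v_l,\ v_l),\qquad l=1,\dots,k+1,
$$
in this order. The extended sequence is admissible outside a negligible event. Under the null, its sum has mean at most $0.01$. Define $P$ and $\hat P$ from this sequence as before, using clones with $\tau=1/(2k+2)$ for the new variables.

It remains to bound $P$. We have $3^{d_l+1}\le Q/b_l$, and $\prod_{i=l}^kb_i^{-1}=b_l^{-2}/\Gamma$ for $l\le k$. So the powers of $3$ that Lemma~\ref{amplify} attaches to the $l$th block sum to at most $2\cdot3^J/(Qb_{l\wedge k}^2)$. The function $f_l$ has type $2kb_{l\wedge k}/t$. By \eqref{casec},
$$
\log(1+2\|v_l\|)\le Ck^3b_{l\wedge k}^2/\la+C\La\le Ck^3b_{l\wedge k}^2/\la .
$$
Thus the new blocks add at most $C3^Jk^4/(Q\la)\le C3^J\delta^{-2}$ to the bound on $\log\|P\|$, and \eqref{cost} remains true. With all variables replaced by $1$, the same argument gives $|P|\le\exp(K^{3/5})$. Negligible events again change the mean by less than $0.01$, and Lemma~\ref{amplify} completes the proof.

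\section{Lemmas for the proof of Theorem~\ref{th2}}

\begin{lemma}\label{elem}
\begin{itemize}
\item[(i)] $\sqrt Ke^{-4\ka\sqrt\phi}\le\la\phi^2D\le\sqrt Ke^{-2\ka\sqrt\phi}$.
\item[(ii)] $\ka(\cdot)$ is increasing, and $\ka(\tau\la)\ge c\tau^{1/4}\ka(\la)$ for $\tau\le1$. If $\la\ge\La$, then $\ka\asymp\ka_1$. If $\la\le\La$, then $\ka\asymp\ka_2+\ka_3\le2\La$.
\item[(iii)] $\phi\wedge1\le C\sqrt{\La/\la}$. If $\phi\le1$, then $\la\phi^2\ge K^{-C}/D$.
\item[(iv)] If $D\le BK^{1/2-\gamma}$ with $B,\gamma>0$, then $\phi\ge c(B,\gamma)(\sqrt{\La/\la}\wedge1)$.
\end{itemize}
\end{lemma}

\begin{proof}
With $z=\ka\sqrt\phi$, the definition of $\phi$ reads $\sqrt K/(\la\phi^2D)=((e^z-1)/z)^4$. Part (i) follows since $e^{z/2}\le(e^z-1)/z\le e^z$. Part (ii) follows from $\ka_2,\ka_3\le\La$ and from $\log(e+x/\tau)\le C\tau^{-1/4}\log(e+x)$.

If $\la\ge\La$, then $z\le\log(1+C\La^{3/4}K^{1/8})\le C\La$, so $\phi\le C\La^2/\ka_1^2=C\sqrt{\La/\la}$. If $\la\le\La$ and $\phi\le1$, then $z\le C\La$ as well. Together with (i), this proves (iii).

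Under the assumption of (iv), $z\ge\log(1+(\La^3\sqrt K/D)^{1/4})\ge c(B,\gamma)\La$. It remains to use $\ka\le3(\La\vee\ka_1)$.
\end{proof}

The next lemma is the Hermite polynomial estimator of \cite{CL}, written for entire functions (see also \cite{LNS}).

\begin{lemma}\label{unbiased}
Let $f$ have type $R$, and let $Z\sim\mathcal N(\sqrt\tau\,\theta,1)$. Then $f(\theta)$ has an unbiased estimator bounded by $2\|f\|_\infty e^{R^2/(2\tau)}$.
\end{lemma}

\begin{proof}
Take $\tilde f(Z)$, where $\tilde f(z)=\E f((z+i\xi)/\sqrt\tau)$ and $\xi\sim\mathcal N(0,1)$. This function is real and bounded by $\|f\|_\infty\E e^{R|\xi|/\sqrt\tau}$. The law of $(Z+i\xi)/\sqrt\tau$ is invariant under rotations about $\theta$, so $\E\tilde f(Z)=f(\theta)$ by the mean value property.
\end{proof}

The following recursion is modelled on the alternation of amplitude amplification and verification in \cite{HMW}. Call $(u_0,\dots,u_J)$ \emph{admissible} if $0\le u_0\le1$ and $0\le u_{j+1}\le9u_j$ for all $j$.

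\begin{lemma}\label{amplify}
Let $P_0=1$ and $P_{j+1}=P_j(1-\frac43u_jP_j)^2$. If $u$ is admissible, then
$$
0\le P_J\le1,\qquad u_JP_J\le1,\qquad P_J\ge1-3\sum_{j<J}u_j .
$$
For any submultiplicative norm with $\|1\|=1$, we have $\log\|P_J\|\le\sum_{j<J}3^{J-j}\log(1+2\|u_j\|)$.
\end{lemma}

\begin{proof}
Put $a_j=u_jP_j$. If $a_j=\sin^2\beta$, then $0\le a_{j+1}\le a_j(3-4a_j)^2=\sin^23\beta$. Hence $a_j\in[0,1]$ for all $j$. The factor $(1-\frac43a_j)^2$ then lies in $[0,1]$ and is at least $1-3u_j$. This proves the first three claims. The last one follows by induction from $1\vee\|P_{j+1}\|\le(1\vee\|P_j\|)^3(1+2\|u_j\|)^2$.
\end{proof}

\section{Some facts on functions of exponential type}

From now on, $\|\cdot\|$ is the total variation norm. A signed measure \emph{has gap $r$} if its Fourier transform vanishes on $[-r,r]$. Let $G(z)=\log|z+\sqrt{z^2-1}|\ge0$ be the Green function of $\mathbb C\setminus[-1,1]$. It vanishes on $[-1,1]$, and $\sqrt x\le G(1+x)\le\sqrt{2x}$ for $0\le x\le1$. For $r,L>0$ set
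$$
\Delta(r,L)=3\sqrt{rL}+\frac{3L}{\log(e+L/r)} .
$$
This function increases in both arguments and is subadditive in $L$.

\begin{lemma}\label{growth}
Let $f$ have type $r$, and let $k\ge0$. If $|f|\le1$ on $[-1,1]$ and $|f|\le e^{L+kG}$ on $\RR$, then $|f|\le e^{(k+\Delta(r,L))G}$ on $\RR$.
\end{lemma}

\begin{proof}
The function $u=\log|f|-kG$ is subharmonic off $[-1,1]$. It satisfies $u\le0$ on $[-1,1]$ and $u\le L$ on $\RR$. The Phragm\'en--Lindel\"of principle in the two half-planes gives $u(z)\le L+r|\Imm z|$.

Suppose that $r\le L$, and let $s=\log(e+L/r)$. On the ellipse $\{G=s\}$ we have $|\Imm z|\le e^s/2$, so $u\le3L$. By the maximum principle, $u\le3LG/s$ inside the ellipse. At real points outside it, the same bound follows from $u\le L$.

Suppose that $r>L$, and let $s=L/r$. On the circle $|z-1|=s$ we have $u\le2L$. Consider the disc that it bounds, slit along $[1-s,1]$. In this domain the harmonic measure of the circle is $\frac4\pi\operatorname{Re}\arctan\sqrt{(z-1)/s}$. Using this for $x\le s$, and $u\le L$ for $x>s$, we get
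$$
u(1+x)\le3L\sqrt{(x\wedge s)/s}\le3\sqrt{rL}\,G(1+x),\qquad x\ge0 .
$$
The half-line $(-\infty,-1]$ is treated in the same way.
\end{proof}

\begin{lemma}\label{dual}
Let $k\ge0$, and let $Q$ be a positive measure on $\RR$ with $m=\int e^{(k+\Delta(r,L))G}dQ<\infty$. There are signed measures $\alpha$ on $[-1,1]$ and $E$ on $\RR$ such that $Q-\alpha-E$ has gap $r$ and
$$
\|\alpha\|+e^L\int e^{kG}d|E|\le m .
$$
\end{lemma}

\begin{proof}
Consider the functions of type $r$ that vanish at infinity. Embed them in $C[-1,1]\times C_0(\RR)$, with the maximum of the two uniform norms, by $f\mapsto(f,e^{-L-kG}f)$. By Lemma~\ref{growth}, the functional $f\mapsto\int f\,dQ$ has norm at most $m$. The Hahn--Banach and Riesz theorems give $\alpha$ and $E$ with the stated bound, such that $Q-\alpha-E$ annihilates all these functions. For $|\xi|<r$, apply this to the real and imaginary parts of $e^{i\xi z}\sin(sz)/(sz)$ and let $s\to0$.
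\end{proof}

\begin{lemma}\label{smooth}
Let $\theta(z)=t+d(z-1)$ with $t,d>0$, and let $\Pi\nu=\int\Poi(10\,\theta(z)^2)\,\nu(dz)$. If $\nu$ has gap $r$, then $\|\Pi\nu\|\le C\|\nu\|\exp(-4c_0r^2/d^2)$, where $c_0>0$ is an absolute constant.
\end{lemma}

\begin{proof}
For a real sequence $g$ with $|g|\le1$, let $f(z)$ be the mean of $g$ under $\Poi(10\,\theta(z)^2)$. This function is entire, and
$$
|f(z)|\le\exp\big(10|\theta(z)|^2-10\operatorname{Re}\theta(z)^2\big)=\exp\big(20d^2(\Imm z)^2\big).
$$
The Poisson formula for the strip $|\Imm z|\le y$ reads $f=\mathcal K*\operatorname{Re}f(\cdot+iy)$, where $\mathcal K$ is the probability density with Fourier transform $1/\cosh(y\xi)$. Thus $|\int f\,d\nu|\le e^{20d^2y^2}\|\mathcal K*\nu\|$.

Fix a smooth function $\chi$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Since $\nu$ has gap $r$, in $\mathcal K*\nu$ we may replace $\mathcal K$ by the function with Fourier transform $(1-\chi(\xi/r))/\cosh(y\xi)$. Its $L_1$ norm is at most a constant times the Sobolev $H^1$ norm of $(1-\chi(\xi))/\cosh(ry\xi)$, which is at most $Ce^{-ry/4}$ if $ry\ge1$. So $\|\mathcal K*\nu\|\le Ce^{-ry/4}\|\nu\|$, and this also holds trivially if $ry<1$. Now take $y=r/(160d^2)$.
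\end{proof}

\section{Construction of the priors for Theorem~\ref{th3}}

The only assumption on $n$ that we use is $np\le\la S$. If $\phi>1$, we increase $\la$ until $\phi=1$. This is possible because $\phi$ is continuous in $\la$ and tends to $0$ as $\la\to\infty$. So assume that $\phi\le1$. Set
$$
\eps=c_1\phi,\quad t=\sqrt\la,\quad d=\sqrt{\la\wedge\La},\quad\eta=\eps t/d,\quad\ka'=\ka(d^2),\quad H=A_1(1+\ka'\sqrt\eta),
$$
and $\theta(z)=t+d(z-1)$. The absolute constants $C_1,A_1,c_3,c_1,c_2,A_0$ appearing in this section and the next are chosen in this order. Capital letters denote large constants and lower case letters small ones. By Lemma~\ref{elem}(ii) and (iii),
\begin{equation}\label{eta}
c_1K^{-C}D^{-1/2}\le\eta\le Cc_1,\qquad\ka'\le3\La,\qquad\ka'\sqrt\eta\le C\ka\sqrt\eps .
\end{equation}

\medskip
$1^\circ$. \emph{Scales.} Let $r_*=C_1d\sqrt\La$. Let $r_0$ be the least number of the form $2^ir_*$, $i\ge0$, that is at least $1/\eta$. Put $b_j=2^{2^j-1}$ and $r_j=r_*\vee(r_0/b_j)$. Let $J$ be the first index with $r_J=r_*$ or $b_J\ge K$, so that $J+1\le C\ka_3$. Put $L_j'=5\log b_{j+1}$ for $j<J$ and $L_J'=\log(12K)$. Finally, for $0\le j\le J$, define
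$$
L_j=L_j'+H\mathbf 1\{j=0\},\qquad k_{J+1}=4/\sqrt\eta,\qquad k_j=k_{j+1}+\Delta(r_j,L_j).
$$
We claim that
\begin{equation}\label{budget}
k_0G(1+\eta)\le H .
\end{equation}

If $r_j>r_*$, then $r_j\le2/(\eta b_j)$ and $L_j'\le C2^j$. Over these indices, the terms $\sqrt{r_jL_j'}$ sum to at most $C/\sqrt\eta$. The terms $L_j'/\log(e+L_j'/r_j)$ with $b_j\le\eta^{-2}$ sum to at most $C\log(2/\eta)$. Each of the other such terms is at most $C$, because then $r_j\le2/\sqrt{b_j}$. If $r_J=r_*$, then $\Delta(r_J,L_J')\le C\ka'$ by the definition of $\ka$. Hence
$$
k_0\le C(\ka'+\eta^{-1/2})+3\sqrt{r_0H}+3H .
$$
Since $d\le\sqrt\La$, we have $r_*\le C_1d^{1/2}\La^{3/4}\le C_1\ka'$, and so $r_0\eta\le2+C_1\ka'\eta\le CH/A_1$. Therefore $k_0\sqrt{2\eta}\le CH(A_1^{-1/2}+\sqrt\eta)$. This proves \eqref{budget} for $A_1$ large and $c_1$ small.

\medskip
$2^\circ$. \emph{A curve of probability measures.} Start from the point mass $Q_0=\delta_{1+\eta}$. For $j=0,\dots,J$, apply Lemma~\ref{dual} to $Q_j$ with parameters $r_j,L_j,k_{j+1}$. This gives a measure $\nu_j=Q_j-\alpha_j-E_j$ with gap $r_j$, and we put $Q_{j+1}=|E_j|$. Let $m_j=\int e^{k_jG}dQ_j$. Then $\|\alpha_j\|\le m_j$, $\|\nu_j\|\le2m_j$ and $m_{j+1}\le e^{-L_j}m_j$. By \eqref{budget},
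$$
m_0\le e^H,\qquad m_j\le b_j^{-5}\quad(1\le j\le J),\qquad m_{J+1}\le b_J^{-5}/(12K).
$$
Let $a=e^{-H}/4$, so that $a\sum_{j\le J}b_j^4m_j+ab_J^4m_{J+1}\le1$. Put $v_j=(r_j/r_0)^2$ and $s_j(\beta)=\sin^2(v_j\beta)/v_j^2$. For $\beta\in\RR$ define
$$
\pi_\beta=\pi_0+a\sum_{j=0}^Js_j(\beta)\nu_j,\qquad
\pi_0=a\sum_{j=0}^Jb_j^4|\alpha_j|+ab_J^4Q_{J+1}+\varpi\delta_1,
$$
where $\varpi\ge0$ is such that $\pi_0$ has mass one.

We have $0\le s_j(\beta)\le b_j^4\wedge\beta^2$. The ratios $v_j/v_{j+1}$ are integers, and $|\sin Nx|\le N|\sin x|$ for positive integers $N$, so $s_j\le s_{j+1}$. Summation by parts gives
\begin{equation}\label{positive}
\pi_\beta\ge ab_J^4Q_{J+1}+a\sum_{j=0}^Js_j(\beta)(Q_j-Q_{j+1})\ge a\sin^2(\beta)\,\delta_{1+\eta}.
\end{equation}
Since $z^4\le e^{k_jG(z)}$, each $\nu_j$ has a finite fourth moment. It has a gap, so it annihilates $1$, $z$ and $z^2$. Thus $\pi_\beta$ is a probability measure, $\int z^4d\pi_\beta\le C$, and $\mu=\int\theta(z)^2\pi_\beta(dz)$ does not depend on $\beta$.

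\medskip
$3^\circ$. \emph{The expected maximum.} For independent $z_2,\dots,z_K$ with law $\pi_\beta$, set
$$
\psi(\beta)=\frac1{\eps t^2}\,\E\max_x\big(\theta(z_x)^2-t^2\big)_+ .
$$
This is an even function. Let $\beta_1=1\wedge(Ka)^{-1/2}$ and $q=Ka\beta_1^2=Ka\wedge1$. By \eqref{eta}, $H\le A_1+\La$ for small $c_1$, and hence $q\ge e^{-A_1}/4$.

Since $d\le t$, we have $(\theta(z)^2-t^2)_+\le\eps t^2g(z)$, where $g(z)=(z^2-1)_+/\eta$. Moreover, $g=\eta^{-1}\sinh^2G\le e^{2G/\sqrt\eta}$, so $g$ and $g^2$ are at most $e^{k_jG}$ for every $j$. Using $g(1+\eta)\le3$, we find
$$
\int g\,d\pi_0\le\frac a{12K},\qquad\int g^2d\pi_\beta\le\frac a{12K}+10a\beta^2 .
$$
As $a\le q$, it follows that
\begin{equation}\label{psi}
\psi(0)\le q/12,\qquad\psi(\beta)\le\Big(K\int g^2d\pi_\beta\Big)^{1/2}\le C\sqrt q\,(1+|\beta|/\beta_1).
\end{equation}
On the other hand, $\theta(1+\eta)=(1+\eps)t$ and $(K-1)a\sin^2\beta_1\ge q/4$. By \eqref{positive},
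\begin{equation}\label{psi1}
\psi(\beta_1)\ge2(1-e^{-q/4})\ge q/3 .
\end{equation}

\medskip
$4^\circ$. \emph{Two laws for $\beta$.} Fix a real even Schwartz function $\varphi$ whose Fourier transform equals $1$ on $[-1,1]$. Let $m=c_3\sqrt{Ka}$ and $\varphi_m(\beta)=m\varphi(m\beta)$. Put
$$
\sigma=\tfrac12(\delta_{\beta_1}+\delta_{-\beta_1})-\delta_0,\qquad\omega=\sigma-\sigma*\varphi_m .
$$
Then $\omega$ has gap $m$ and $2\le\|\omega\|\le C$. As $m\beta_1=c_3\sqrt q\le1$, Taylor's formula gives $|\sigma*\varphi_m(\beta)|\le C(m\beta_1)^2m(1+m|\beta|)^{-3}$. By \eqref{psi}, $\int\psi\,|\sigma*\varphi_m|\le C\sqrt q\,m\beta_1=Cc_3q$. For small $c_3$, \eqref{psi} and \eqref{psi1} therefore give $\int\psi\,d\omega\ge q/5$ and $\int\psi\,d|\omega|\le C$.

The positive and negative parts of $\omega$ have equal mass. Let $\omega_+$ and $\omega_-$ be these parts normalized to probability measures, and let $\psi_\pm=\int\psi\,d\omega_\pm$. We have shown that
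\begin{equation}\label{sep}
0\le\psi_\pm\le C,\qquad\psi_+-\psi_-\ge c .
\end{equation}

\medskip
$5^\circ$. \emph{Two priors on channels.} Independently for $y=1,\dots,S-1$, draw $\beta_y$ from $\omega_\pm$, and then draw independent $z_{2y},\dots,z_{Ky}$ from $\pi_{\beta_y}$. For $x\ge2$ and $y<S$ put
$$
w_{1y}=t^2,\qquad w_{1S}=(S-1)\mu,\qquad w_{xy}=\theta(z_{xy})^2,\qquad w_{xS}=(S-1)t^2 .
$$
The channel is $W(y|x)=w_{xy}/\sum_{y'}w_{xy'}$. Its first row is deterministic and is the same under both priors.

\section{Proof of Theorem~\ref{th3}}

$1^\circ$. \emph{The leakages are separated.} Since $|\theta(z)^2-t^2|\le Ctd(1+z^2)$, we have $\mu\le Ct^2$ and $\E(w_{xy}-t^2)^2\le Ct^4\eps^2/\eta^2$ for $y<S$. Every row sum of $w$ has mean $(S-1)(t^2+\mu)$. The sum $\sum_y\max_xw_{xy}$ has mean
$$
(S-1)\big(t^2+\eps t^2\psi_\pm+(t^2\vee\mu)\big)
$$
and variance at most $CKSt^4\eps^2/\eta^2$. By Chebyshev's inequality, these $K+1$ sums are all within $c_2\eps St^2$ of their means, except with probability at most $CK/(c_2^2\eta^2S)$. By \eqref{eta}, this probability is below $0.01$ when $S\ge K^{A_0}$.

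On this event, $\ML$ is within $Cc_2\eps$ of
$$
\ML_\pm=\log\frac{t^2+\eps t^2\psi_\pm+(t^2\vee\mu)}{t^2+\mu}.
$$
By \eqref{sep}, $\ML_+-\ML_-\ge c\eps$. We choose $c_2$ so that $Cc_2\eps\le(\ML_+-\ML_-)/4$.

\medskip
$2^\circ$. \emph{The Poisson mixtures are close.} Suppose that we observe independent counts $\Poi(10w_{xy})$ for $x\ge2$ and all $y$. The last column has the same law under both priors. Given $\beta_y=\beta$, any other column has law $(\Pi\pi_\beta)^{\otimes(K-1)}$.

Put $R_j=r_j/d$. To a finite trigonometric sum $\sum_\xi A_\xi e^{i\xi\beta}$ whose coefficients are measures, assign the norm $\sum_\xi\|A_\xi\|\exp(c_0R_0^2|\xi|)$. This norm is submultiplicative under tensor products. The function $s_j$ has frequencies $0$ and $\pm2R_j^2/R_0^2$, and the moduli of its coefficients sum to $v_j^{-2}\le b_j^4$. Since $R_j^2\ge C_1^2\La$, Lemma~\ref{smooth} shows that the norm of $\Pi\pi_\beta$ is at most
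$$
1+Ca\sum_{j=0}^Jb_j^4m_je^{-2c_0R_j^2}\le1+CK^{-2c_0C_1^2}\le1+\frac1K
$$
for large $C_1$. Hence $(\Pi\pi_\beta)^{\otimes(K-1)}$ has norm at most $e$. Integration against $\omega$ removes all frequencies $|\xi|\le m$, so
$$
\Big\|\int(\Pi\pi_\beta)^{\otimes(K-1)}\,\omega(d\beta)\Big\|\le C\exp(-c_0R_0^2m).
$$
Now $R_0\ge1/(\eps t)$. By \eqref{eta}, $H\le A_1+4\ka\sqrt\phi$ for small $c_1$. Lemma~\ref{elem}(i) then gives
$$
R_0^2m\ge\frac{c\sqrt Ke^{-2\ka\sqrt\phi}}{c_1^2\la\phi^2}\ge\frac{cD}{c_1^2},
$$
where $c$ does not depend on $c_1$. For small $c_1$, the two laws of a column are thus at distance at most $CS^{-2}$. The columns are independent, so the two laws of the whole array are at total variation distance at most $C/S\le0.01$.

\medskip
$3^\circ$. \emph{Return to the original sample.} Draw the $n$ inputs from their known law. The outputs for $x=1$ can be drawn directly. For $x\ge2$, list the symbols counted in row $x$ in random order. This gives independent draws from $W(\cdot|x)$, whose number is Poisson with mean at least $10w_{xS}\ge5\la S$. The number of draws needed is binomial with mean at most $\la S$. So the original sample is simulated except with probability at most $2Ke^{-c\la S}$. This is below $0.01$, because $\la\ge K^{-C}/D$ and $S\ge K^{A_0}$.

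Suppose that $\Risk<(\ML_+-\ML_-)/4$. Comparing a corresponding estimator with $(\ML_++\ML_-)/2$ gives a test between the two Poisson mixtures, whose two error probabilities sum to at most $0.54$. This contradicts $2^\circ$. Hence $\Risk\ge c\eps=cc_1\phi$.

\section{Proofs of Theorem~\ref{th4} and of the corollaries}

\subsection{Proof of Theorem~\ref{th4}}

Suppose first that $S\ge2^{A_0}\vee K^{1/3}$. Let $K'=\lfloor S^{1/A_0}\rfloor$, so that $2\le K'\le K$ and $\log K'\asymp D\asymp\La$. Use the priors of Theorem~\ref{th3} for $K'$ inputs, and give every other input the same row as input $1$. These additional inputs change neither the leakage nor the information in the sample. The claim follows from Theorem~\ref{th3} and Lemma~\ref{elem}(iv), applied with $K'$.

In the remaining case, $s=\lfloor S/2\rfloor\wedge\lfloor K^{1/3}\rfloor$ satisfies $s\asymp S$. Let $\eps=c_4(\sqrt{\La/\la}\wedge1)$ with $c_4$ small. Under the null hypothesis, all rows are uniform on $\{1,\dots,2s\}$ and $\ML=0$. For the alternative, fix $s$ disjoint groups of $g=\lfloor(K-1)/s\rfloor$ inputs in $\{2,\dots,K\}$. In the $i$th group choose one input uniformly at random, and change its probabilities of $2i-1$ and $2i$ to $(1\pm\eps)/(2s)$. Then $\ML=\log(1+\eps/2)$.

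Let $N\sim\mathrm{Bin}(s,1/g)$ count the groups in which two independent such choices agree. Since $s/g\le4K^{-1/3}$ and $np\eps^2/s\le Cc_4^2\La$, the chi-square divergence of the mixture from the null satisfies
$$
1+\chi^2=\E\Big(1+\frac{p\eps^2N}s\Big)^n\le\Big(1+\frac{e^{np\eps^2/s}-1}g\Big)^s\le\exp\big(4K^{-1/3}(K^{Cc_4^2}-1)\big).
$$
The right-hand side tends to $1$ as $c_4\to0$, uniformly in $K$. Thus $\Risk\ge\frac12\log(1+\eps/2)$ for small $c_4$.

\subsection{Proof of Corollary~\ref{cor1}}

The lower bound in \eqref{rate} follows from Theorems~\ref{th3} and~\ref{th4} and Lemma~\ref{elem}(iii).

For the upper bound we may assume that $\phi$ is below a small constant. If $D<D_0\vee K^{1/4}$, Lemma~\ref{elem}(iv) gives $\sqrt{\La/\la}\le C\phi$, so $np\ge c\La/\phi^2$, and we use Theorem~\ref{th1}. Otherwise $np\ge SD^{-C}$ by \eqref{poly}, and we use Theorem~\ref{th2}. In both cases the reduction to \eqref{poisson} fails with probability at most $1/8$. By Markov's inequality, the relative error for $F$ is at most $C\phi\le1/2$ with probability at least $7/8$. Hence $\Risk\le C\phi$.

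The first line of \eqref{complexity} follows from \eqref{rate} and Lemma~\ref{elem}(iii) and (iv). For the second line, Lemma~\ref{elem}(i) and $\ka\ge\ka_3$ show that
$$
\la\eps^2D\ge\sqrt K(\log eK)^{-2\sqrt\eps}\quad\text{implies}\quad\phi\le\eps .
$$
Conversely, if $K\le D^{2-\gamma}$, then
$$
\phi\le\eps\le1\quad\text{implies}\quad\la\eps^2D\ge c(\gamma)\sqrt K(\log eK)^{-4\sqrt\eps}.
$$
To prove this, we may assume that $\la\eps^2\le\sqrt K/D\le K^{-\gamma/4}$. Then $\ka_1\sqrt\eps\le C(\gamma)$. Also, either $\la\le K^{-\gamma/8}$ or $\eps^2\le K^{-\gamma/8}$, and in both cases $\ka_2\sqrt\eps\le C(\gamma)$. The claim now follows from Lemma~\ref{elem}(i). By \eqref{rate}, the two implications, applied to constant multiples of $\eps$, give the second line of \eqref{complexity}.

\subsection{Proof of Corollary~\ref{cor2}}

For uniform $X$ we have $H_\infty(X|Y)=\log K-\ML$, so the lower bounds with $p=1/K$ apply. For the upper bound, keep a $\Poi(n/4)$ number of observations. The counts then follow model \eqref{poisson} with $\mu_{xy}=n\PP(X=x,Y=y)/4$, because $F=ne^{-H_\infty(X|Y)}/4\ge n/(4K)=\la S/4$. We conclude as in the proof of Corollary~\ref{cor1}.

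\end{document}
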